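# Multilevel approximation of truncated correlations in the Ising model with an external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a multilevel Monte Carlo scheme that computes the covariance of two spins of a ferromagnetic Ising model in an external field to prescribed *relative* accuracy. Such covariances are typically exponentially small, so that direct sampling takes exponential time. On graphs of bounded degree with bounded parameters, our scheme runs in polynomial time in two regimes: at every temperature, if the fields have one sign and are bounded away from zero; and for fields of arbitrary signs, if the zero-field susceptibility is bounded. A polynomial scheme was previously known for zero field. Unless #BIS admits such a scheme as well, the degree bound cannot be dropped in the first regime, and the temperature threshold obtained in the second is sharp for graphs of given maximum degree.

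## 1 Introduction

Simulation of a Gibbs measure yields expectations up to small additive errors. This says little about the covariance of two distant observables, which decays exponentially in their distance while the variance of the usual estimator does not. In lattice field theory the difficulty is known as the signal-to-noise problem [22]. The multilevel method of Lüscher and Weisz [19] mitigates it in practice; see [20] for two-point functions, and [15] for another variance reduction designed for the Ising model in a field. We know of no polynomial bound on the cost of these methods.

We study this problem for the ferromagnetic Ising model on a finite graph $G=(V,E)$ with $n$ vertices,
$$
\mu(\sigma)\propto\exp\Big(\sum_{xy\in E}J_{xy}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big),\qquad \sigma\in\{-1,1\}^V,\quad J_{xy}>0 .
$$
Given $u,v\in V$, the quantity to be computed is the truncated two-point function
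$$
\Phi(u,v):=\langle\sigma_u\sigma_v\rangle-\langle\sigma_u\rangle\langle\sigma_v\rangle .
$$
We seek a fully polynomial randomized approximation scheme (FPRAS). This is an algorithm that runs in time polynomial in the input size and $1/\varepsilon$, and whose output has relative error at most $\varepsilon$ with probability at least $3/4$.

For $h\equiv0$, Goldberg and Jerrum [11] gave an FPRAS on all graphs. They use that $\Phi(u,v)$ is then a ratio of two even-subgraph partition functions. In a field, $\Phi(u,v)$ is a difference of two nearly equal terms. The FPRAS of Jerrum and Sinclair [16] for the partition function does not resolve this difference. To our knowledge, the case of nonzero field has remained open.

Our main result, Theorem 3.2, gives an FPRAS on graphs of bounded degree with bounded parameters in each of the following cases:

1. $h_x\ge h_0>0$ for all $x$, at arbitrary temperature;
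2. the fields have arbitrary signs, and the zero-field model has bounded susceptibility.

The second case covers the whole high-temperature phase of $\mathbb Z^d$. It also covers all graphs of maximum degree $\Delta$ with $(\Delta-1)\tanh J_{xy}$ bounded below $1$. Theorem 5.1 shows that the problem becomes #BIS-hard beyond this threshold, and also in the first case if degrees are unbounded. Here #BIS is the problem of counting independent sets in bipartite graphs, for which no FPRAS is known; see [18] for a recent subexponential algorithm.

The scheme writes $\Phi(u,v)$ as a sum of positive weights over the leaves of a tree, whose nodes describe an exploration of $G$ started at $u$. It passes through the tree level by level and keeps a random population of polynomial size. Its variance is controlled by two estimates, each valid up to a polynomial factor. The total weight of the explorations that visit a vertex $y$ is at most $\Phi(u,y)$. Whatever region has been explored, the remaining contribution is at most the largest value of $\Phi(y,v)$ over that region. The inequality $\Phi(u,y)\Phi(y,v)\le\Phi(u,v)$ joins the two.

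Several ingredients come from earlier work. Splitting and roulette go back to [17], stratified sampling of trees to [6], and our way of combining overlapping strata is the balance heuristic of [24]. Equalizing weights over intermediate endpoints, with a product inequality to control the result, is also central to [11]; see [8] for a recent FPRAS for another exponentially small connection probability. For positive fields we use double random currents [14, 1, 2]. The closest probabilistic result is Ott's Ornstein–Zernike asymptotics on $\mathbb Z^d$ [21], which builds on [5] and also cuts a long current cluster at narrow places. For mixed fields we use a path expansion in the spirit of [12, 25] and the inequality of Ding, Song and Sun [7]. What is new here are the two estimates above, on arbitrary graphs of bounded degree, and the resulting polynomial bound.

**Organization of the paper:** Section 2 lists the assumptions, their first consequences and examples. Section 3 presents the scheme for an abstract tree and analyses its error and cost. The trees for the two regimes are constructed in Section 4. Section 5 contains the hardness results and a comparison with direct sampling.

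### 1.1 Notation and conventions

We take $G$ connected with $n\ge2$, since different components are independent. The graph distance in $G$ is $d$. Symmetric difference is written $\oplus$, with $x\oplus y:=\{x\}\oplus\{y\}$, and $\sigma_B:=\prod_{x\in B}\sigma_x$. For nonempty $K\subset V$ put
$$
\Phi(K,v):=\max_{y\in K}\Phi(y,v).
$$

For $U\subset V$, the symbols $\langle\cdot\rangle_U$ and $\Phi_U$ refer to the model on the induced graph $G[U]$, with the same couplings and fields. Its partition function, divided by $2^{|U|}$, is $Z_U$. We write $\langle\cdot\rangle^0_U$ if the fields are set to zero, and omit $U$ if $U=V$.

A *pinning* $\tau$ fixes the spins on a subset of $V$. It gives a conditional measure $\mu^\tau$ with covariances $\Phi^\tau$. For unpinned $x,y$, the *influence* of $x$ on $y$ is
$$
\Psi^\tau(x,y):=\mu^\tau(\sigma_y=1\mid\sigma_x=1)-\mu^\tau(\sigma_y=1\mid\sigma_x=-1)=\frac{\Phi^\tau(x,y)}{\Phi^\tau(x,x)} .
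$$

Input parameters are rational. Constants, including the degrees of polynomials, depend only on the constants of Section 2.1. The FKG and Griffiths inequalities [10, Chapter 3] are used freely.

## 2 Assumptions

### 2.1 General assumptions

The first condition is in force throughout Sections 2–4.

**(A$_G$)** All degrees are at most $\Delta$, and $0<\beta_0\le J_e\le\beta_1$ and $|h_x|\le h_1$ for all edges $e$ and vertices $x$.

In addition, one of the next two conditions will be required.

**(A$_+$)** $h_x\ge h_0>0$ for all $x$.

**(A$_\chi$)** $\sum_{y}\langle\sigma_x\sigma_y\rangle^0\le\chi$ for all $x$.

### 2.2 Properties derived from the assumptions

Inequalities like part (ii) of the next lemma go back to Graham [13].

**Lemma 2.1.** *There is a constant $\kappa\in(0,1/4]$ such that:*

*(i) for every pinning $\tau$ and unpinned $x,y$, we have $\mu^\tau(\sigma_x=\pm1)\ge\kappa$, and $\Phi^\tau(x,y)\ge\kappa$ if $d(x,y)\le1$;*

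*(ii) $\Phi(x,y)\Phi(y,z)\le\Phi(x,z)$ for all $x,y,z$;*

*(iii) $\Phi(y,v)\le\kappa^{-d(y,K)}\Phi(K,v)$. In particular, $\Phi(K,v)\ge\kappa^{d(v,K)+1}$.*

**Proof.** Condition on any set of spins. By FKG, both terms in the law of total covariance are nonnegative.

For (i), condition on all spins other than $x,y$. This leaves a model on one vertex or one edge, whose parameters range over a compact set with positive coupling. Its marginal probabilities and covariances are bounded below.

For (ii), condition on $\sigma_y$. The covariance of the conditional means of $\sigma_x$ and $\sigma_z$ equals $\Phi(x,y)\Phi(y,z)/\Phi(y,y)$, and $\Phi(y,y)\le1$.

Part (iii) follows from (i) and (ii) along a shortest path. □

In particular, $\Phi^\tau\le\Psi^\tau\le\kappa^{-1}\Phi^\tau$.

**Lemma 2.2.** *Assume (A$_\chi$) and let $b:=\lceil2\chi\rceil$.*

*(i) Let $\zeta,\tau$ be pinnings of disjoint sets. If $y$ is unpinned and at distance at least $R$ from the set pinned by $\tau$, then*
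$$
|\mu^{\zeta,\tau}(\sigma_y=1)-\mu^\zeta(\sigma_y=1)|\le n\,2^{-\lfloor R/b\rfloor}.
$$

*(ii) Any $\mu^\tau(\sigma_y=1)$ can be estimated to additive error $\eta$, with failure probability $\delta$, in time polynomial in $n$, $1/\eta$ and $\log(1/\delta)$.*

**Proof.** By [7, Theorem 1.1], the influence of a boundary condition on a spin is largest when all other fields, finite or infinite, are zero. Hence
$$
\Psi^\tau(x,y)\le\langle\sigma_x\sigma_y\rangle^0\quad\text{for every pinning }\tau. \tag{2.1}
$$
Each $x$ has a sphere $S$ of radius between $1$ and $b$ with $\sum_{z\in S}\langle\sigma_x\sigma_z\rangle^0\le1/2$. For $d(x,y)\ge b$, Simon's inequality [23] gives
$$
\langle\sigma_x\sigma_y\rangle^0\le\sum_{z\in S}\langle\sigma_x\sigma_z\rangle^0\langle\sigma_z\sigma_y\rangle^0 .
$$
Iteration yields $\langle\sigma_x\sigma_y\rangle^0\le2^{-\lfloor d(x,y)/b\rfloor}$. Now $\mu^\zeta$ is a mixture of measures $\mu^{\zeta,\tau'}$, with $\tau'$ pinning the same set as $\tau$. Changing $\tau'$ into $\tau$ one spin at a time proves (i).

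For (ii) we use [3, Theorem 1.3]. Suppose that the influence matrix, with zero diagonal, has largest eigenvalue at most $\lambda_j$ whenever $j+1$ spins are unpinned. Then Glauber dynamics on $k$ spins has spectral gap at least $k^{-1}\prod_{j=1}^{k-1}(1-\lambda_j/j)$. By (2.1) and Lemma 2.1(i), we may take $\lambda_j=\min\{\chi,(1-2\kappa)j\}$. So the gap is $n^{-O(1)}$ under every pinning. Since each configuration has probability at least $\kappa^n$, the dynamics mixes in polynomial time, and averaging samples proves (ii). □

### 2.3 Examples satisfying the assumptions

▶ **Assumption (A$_+$).** This holds for any uniform field $h\ne0$, after a global spin flip if $h<0$. There is no restriction on the temperature. Boxes and tori in any dimension are included, as are boundary conditions aligned with the field.

▶ **Assumption (A$_\chi$).** Fisher's bound [9] dominates $\langle\sigma_x\sigma_y\rangle^0$ by the sum of $\prod_e\tanh J_e$ over self-avoiding paths from $x$ to $y$. So (A$_\chi$) holds if $(\Delta-1)\tanh\beta_1<1$. By [2] and Griffiths' inequality, it also holds on all subgraphs of $\mathbb Z^d$ if $\beta_1<\beta_c(\mathbb Z^d)$. Bounded random fields and arbitrary boundary conditions are allowed in both cases.

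## 3 Multilevel splitting scheme

### 3.1 Preliminaries

Consider a finite rooted tree of depth at most $n$. Each node $s$ carries a weight $w(s)>0$ and a nonempty *support* $K(s)\subset V$. Some leaves are marked as *terminal*. Let $W(s)$ be the total weight of the terminal nodes in the subtree of $s$, and let $W$ be this quantity at the root.

**Definition 3.1.** The tree is *$P$-admissible* for $(u,v)$ if $W\le\Phi(u,v)$ and
$$
\sum_{s:\,y\in K(s)}w(s)\le P\,\Phi(u,y)\quad\text{for all }y\in V, \tag{T1}
$$
$$
W(s)\le P\,w(s)\,\Phi(K(s),v)\quad\text{for all nodes }s. \tag{T2}
$$

**Intuition for Definition 3.1.** A node is a partial exploration from $u$, and its support is the region visited so far. Condition (T1) bounds the past of the exploration and (T2) bounds its future. The algorithm will not need to know any of the covariances in these conditions.

### 3.2 The algorithm

The scheme uses approximate weights $\tilde w(s)>0$ and a population parameter $N$. It maintains a set $C_\ell$ of nodes of depth $\ell$, with multipliers $\rho(s)$.

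**Algorithm 1.** Let $C_0$ consist of the root, with multiplier $1$, and set $\widehat W:=0$. For $\ell=0,\dots,n$, compute
$$
m_\ell(y):=\sum_{s\in C_\ell:\,y\in K(s)}\rho(s)\tilde w(s),\qquad y\in V,
$$
and treat each $s\in C_\ell$ as follows.

- If $s$ is terminal, add $\rho(s)\tilde w(s)$ to $\widehat W$.
- Otherwise keep $s$, independently of the other nodes, with probability
$$
\pi(s):=\min\Big\{1,\;N\rho(s)\tilde w(s)\sum_{y\in K(s)}\frac1{m_\ell(y)}\Big\}.
$$
If $s$ is kept, put all its children into $C_{\ell+1}$, each with multiplier $\rho(s)/\pi(s)$.

Return $\widehat W$.

### 3.3 Error analysis

**Theorem 3.2.** *Assume (A$_G$) and one of (A$_+$), (A$_\chi$). Then there is an FPRAS for $\Phi(u,v)$.*

The theorem rests on two propositions. The first is proved in Section 3.4 and the second in Section 4.

**Proposition 3.3.** *Let the tree be $P$-admissible, with at most $D$ children per node. Let $\varepsilon\in(0,1/2]$, suppose that $|\tilde w(s)/w(s)-1|\le\varepsilon$ for all $s$, and take $N:=\lceil2^{12}n(n+1)P^2\varepsilon^{-2}\rceil$. Then*
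$$
\mathbb P\big(|\widehat W-W|>3\varepsilon\,\Phi(u,v)\big)\le1/16 .
$$
*The expected number of visited nodes is at most $1+n^2ND$.*

**Proposition 3.4.** *Under the assumptions of Theorem 3.2, for each $\varepsilon\in(0,1/2]$ there is a $P$-admissible tree with $W\ge(1-\varepsilon)\Phi(u,v)$ and at most $D$ children per node. Here $P$ and $D$ are bounded by explicit polynomials in $n$ and $1/\varepsilon$. The support, terminal status and children of a node are computable in polynomial time, and its weight admits an FPRAS.*

**Proof of Theorem 3.2.** Apply Algorithm 1 to the tree of Proposition 3.4.

▶ **Size of the run.** Abort once more than $T:=32(1+n^2ND)$ nodes have been visited.

▶ **Estimation of weights.** At each visited node, estimate $w(s)$ with fresh randomness to relative error $\varepsilon$. Taking medians makes the failure probability at most $1/(32T)$. For the analysis, imagine these estimates drawn in advance for all nodes, and replace every inaccurate one by the true weight. Proposition 3.3 applies to this modified run, conditionally on the estimates. The modified run aborts with probability at most $1/32$, and it differs from the real run with probability at most $1/32$.

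▶ **Error and cost.** With probability at least $7/8$ we obtain $|\widehat W-\Phi(u,v)|\le4\varepsilon\Phi(u,v)$. There are polynomially many nodes, each of polynomial cost. It remains to replace $\varepsilon$ by $\varepsilon/4$. □

**Remark.** One may round $\pi(s)$ up to a power of $1/2$. This at most doubles the bound on the population and preserves the variance bound below. The multipliers are then powers of $2$, and all computations can be done with polynomially many bits.

### 3.4 Proof of Proposition 3.3

Write $\Phi:=\Phi(u,v)$, and set $\rho(s):=0$ for nodes that are never visited. By induction on the depth, $\mathbb E\rho(s)=1$ for every node.

▶ **Step 1 (population size).** By the definition of $m_\ell$, the probabilities $\pi(s)$ on one level sum to at most $nN$. So $\mathbb E|C_{\ell+1}|\le nND$, which gives the bound on the number of nodes.

▶ **Step 2 (a martingale).** For $0\le\ell\le n+1$ let
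$$
U_\ell:=\sum_{s\text{ terminal of depth}<\ell}\rho(s)w(s)+\sum_{s\in C_\ell}\rho(s)W(s).
$$
This is a martingale with $U_0=W$, and $|\widehat W-U_{n+1}|\le\varepsilon U_{n+1}$. Given the past, its next increment has variance
$$
\sum_{s\in C_\ell\text{ not terminal}}\rho(s)^2W(s)^2\big(\pi(s)^{-1}-1\big).
$$
Put $Q_\ell:=\sum_ym_\ell(y)\Phi(y,v)$. Consider a node with $\pi(s)<1$, and let $y\in K(s)$ maximize $\Phi(y,v)$. By (T2) and $w\le2\tilde w$,
$$
\frac{\rho(s)W(s)}{\pi(s)}\le\frac{W(s)\,m_\ell(y)}{N\tilde w(s)}\le\frac{2P}{N}\,\Phi(y,v)\,m_\ell(y)\le\frac{2P}{N}Q_\ell .
$$
The conditional variance is therefore at most $(2PQ_\ell/N)\sum_{s\in C_\ell}\rho(s)W(s)$. The last sum has expectation at most $W\le\Phi$.

▶ **Step 3 (localization).** By (T1), $\tilde w\le2w$ and Lemma 2.1(ii),
$$
\mathbb E\sum_\ell Q_\ell\le2P\sum_y\Phi(u,y)\Phi(y,v)\le2nP\Phi .
$$
So with probability at least $31/32$, all $Q_\ell$ are at most $\lambda:=64nP\Phi$. On this event $U_{n+1}-W$ equals
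$$
\sum_{\ell=0}^n\mathbf 1_{\{Q_\ell\le\lambda\}}(U_{\ell+1}-U_\ell).
$$
This sum is centred. By Step 2, its variance is at most $2(n+1)P\lambda\Phi/N\le\varepsilon^2\Phi^2/32$. Chebyshev's inequality gives $|U_{n+1}-W|\le\varepsilon\Phi$ with probability at least $15/16$. In that case $|\widehat W-W|\le\varepsilon\Phi+\varepsilon(1+\varepsilon)\Phi\le3\varepsilon\Phi$. □

## 4 Completing the scheme: proof of Proposition 3.4

### 4.1 Arbitrary fields and bounded susceptibility

Assume (A$_\chi$).

▶ **Step 1 (path expansion).** Let $x$ be unpinned under $\tau$, with unpinned neighbours $y_1,\dots,y_k$ listed in a fixed order. For $1\le i\le k$ and an assignment $\xi$ of spins to $y_1,\dots,y_{i-1}$, define a *child* $(\tau',y_i)$ of the pair $(\tau,x)$. The pinning $\tau'$ extends $\tau$ by $\xi$ and by $\sigma_x=1$. The edge to this child carries the factor
$$
\mu^\tau(\xi\mid\sigma_x=-1)\,\Psi^{\tau,\xi}(x,y_i). \tag{4.1}
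$$
Iterating gives a tree $\mathcal T(\tau,x)$ of depth less than $n$, with at most $2^\Delta$ children per node. We call the second entry of a node its *tip*. Let $p(s)$ be the product of the factors between the root and $s$.

**Lemma 4.1.** *For every $z$ unpinned under $\tau$, the sum of $p(s)$ over the nodes of $\mathcal T(\tau,x)$ with tip $z$ equals $\Psi^\tau(x,z)$.*

**Proof.** We use induction on the number of unpinned vertices. For $z=x$, only the root contributes. Otherwise let $j$ be the index with $z=y_j$ if there is one, and $j:=k$ if not. For $0\le i\le j$ put
$$
g_i:=\sum_{\xi\in\{\pm1\}^{\{y_1,\dots,y_i\}}}\mu^\tau(\xi\mid\sigma_x=-1)\,\mu^\tau(\sigma_z=1\mid\xi,\sigma_x=1).
$$
Then $g_0=\mu^\tau(\sigma_z=1\mid\sigma_x=1)$. Also $g_j=\mu^\tau(\sigma_z=1\mid\sigma_x=-1)$, trivially if $z=y_j$ and by the Markov property otherwise. Conditioning on $\sigma_{y_i}$ shows that $g_{i-1}-g_i$ is the sum of (4.1) times $\Psi^{\tau'}(y_i,z)$ over the children with tip $y_i$. In children with $i>j$ the vertex $z$ is pinned, so it never becomes a tip. Summing over $i\le j$ and applying the induction hypothesis proves the claim. □

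We use the tree $\mathcal T(\emptyset,u)$ with weights $w(s):=\Phi(u,u)p(s)$. Nodes with tip $v$ are terminal, and their descendants are deleted. The support of a node consists of its pinned vertices and its tip. By Lemma 4.1, $W=\Phi(u,v)$.

By the chain rule, (4.1) is a product of at most $\Delta$ terms. Each term is a conditional marginal probability at a neighbour of $x$, or a difference of two such probabilities. Each is at least $\kappa$, as is $\Phi(u,u)$. The additive estimates of Lemma 2.2(ii) therefore give an FPRAS for $w(s)$.

▶ **Step 2 (condition (T1)).** If $y\in K(s)$, then $s$ lies in the subtree of a node $s'$ whose tip is within distance $1$ of $y$. By Lemma 4.1, that subtree has total weight at most $n\,w(s')$. Lemmas 4.1 and 2.1(iii) now give
$$
\sum_{s:\,y\in K(s)}w(s)\le n\sum_{d(y',y)\le1}\Phi(u,y')\le n(\Delta+1)\kappa^{-1}\Phi(u,y).
$$

▶ **Step 3 (condition (T2)).** Let $s=(\tau,x)$ and $K:=K(s)$. If $v$ is pinned, then $W(s)=0$. Otherwise $W(s)=w(s)\Psi^\tau(x,v)$.

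Choose an integer $R=O(\log n)$ with $R\ge1$ and $n2^{-\lfloor R/b\rfloor}\le\kappa/(4\Delta n)$. If $d(v,K)\le R$, then $\Psi^\tau(x,v)\le1\le\kappa^{-R-1}\Phi(K,v)$.

If $d(v,K)>R$, we reverse the direction of the exploration, using $\Psi^\tau(x,v)\le\kappa^{-1}\Psi^\tau(v,x)$. In $\mathcal T(\tau,v)$, stop each branch at its first node whose tip is within distance $R$ of $K$. Every branch leading to the tip $x$ is stopped. Since influences are at most $1$, Lemma 4.1 bounds $\Psi^\tau(v,x)$ by the sum of $p$ over the stopped nodes.

The factors leading to a stopped node involve only marginals at distance at least $R$ from $K$. Hence the same sequence of choices defines a node of $\mathcal T(\emptyset,v)$. By Lemma 2.2(i), each of the at most $\Delta n$ terms in $p$ is at most $1+1/(2\Delta n)$ times its counterpart in $\mathcal T(\emptyset,v)$. So the products differ by a factor of at most $2$, and
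$$
\Psi^\tau(v,x)\le2\sum_{d(z,K)\le R}\Psi(v,z)\le2n\kappa^{-R-1}\Phi(K,v).
$$
Thus (T2) holds with $P=2n\kappa^{-R-2}=n^{O(1)}$. This proves Proposition 3.4 under (A$_\chi$). □

### 4.2 Positive fields at all temperatures

Assume (A$_+$) and put $q:=\cosh^{-2}h_0<1$. Lemma 2.2 is not available here. We therefore use an exploration that deletes vertices instead of pinning them.

▶ **Step 1 (double currents).** For $U\subset V$, add to $G[U]$ a ghost vertex, joined to each $x\in U$ by a *ghost edge* with coupling $h_x$. A *configuration* gives each edge one of five labels. An edge with coupling $J$ is either

- *closed*, with parities $(0,0)$ and weight $1$; or
- *open* with parities $(a_1,a_2)\in\{0,1\}^2$, with weight $\sinh^2J$ if $a_1=a_2$ and $\sinh J\cosh J$ otherwise.

Weights multiply over edges. The $i$-th *source set* consists of the vertices of $U$ at which the $i$-th parities have an odd sum. For an event $\mathcal E$, let $[\mathcal E]_U^{B_1,B_2}$ be the total weight of the configurations in $\mathcal E$ with sources $(B_1,B_2)$, divided by $Z_U^2$. Expanding $e^{J\sigma\sigma'}=\cosh J+\sigma\sigma'\sinh J$ in two copies of the model gives
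$$
[\text{all configurations}]_U^{B_1,B_2}=\langle\sigma_{B_1}\rangle_U\langle\sigma_{B_2}\rangle_U\le1. \tag{4.2}
$$

*Clusters* are the components formed by the open edges of $G[U]$, and $x\leftrightarrow y$ means that $x,y$ lie in the same cluster. A cluster is *free* if all its ghost edges are closed; its vertices are then called free too. Let $\mathcal F_B$ be the event that each free cluster contains an even number of points of $B$. A configuration with sources $(B_1,B_2)$ always lies in $\mathcal F_{B_1}\cap\mathcal F_{B_2}$.

On $\mathcal F_B$ one can choose, as a function of the set of open edges, an open subgraph whose odd-degree vertices in $U$ form the set $B$. Flipping both parities on this subgraph preserves the weight. This proves the switching lemma of [14, 1]: if $\mathcal E$ depends only on which edges are open, then
$$
[\mathcal E\cap\mathcal F_B]_U^{B_1,B_2}=[\mathcal E\cap\mathcal F_B]_U^{B_1\oplus B,\,B_2\oplus B}. \tag{4.3}
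$$
Together with (4.2), it yields
$$
\operatorname{Cov}_U(\sigma_B,\sigma_{B'})=[\mathcal F_B^{\,c}]_U^{B\oplus B',\emptyset},\qquad
\Phi_U(x,y)=[x\text{ free}]_U^{x\oplus y,\emptyset}. \tag{4.4}
$$

**Lemma 4.2.** *(i) Let the event $\mathcal E$ and the set $X\subset U$ be determined by the labels on $G[U]$, with $|X|\ge m$ on $\mathcal E$. Then*
$$
[\mathcal E,\ \text{all ghost edges at }X\text{ closed}]_U^{B_1,B_2}\le q^m .
$$

*(ii) For all $x,y\in U$ and $B_1,B_2\subset U$,*
$$
[x\leftrightarrow y,\ \text{all of }B_1\cup B_2\cup\{x\}\text{ free}]_U^{B_1,B_2}\le\Phi_U(x,y).
$$

*(iii) There is an integer $R=O(\log n)$, $R\ge2$, such that $d(A,A')\ge R$ implies*
$$
\Big(\frac{Z_{V\setminus(A\cup A')}\,Z_V}{Z_{V\setminus A}\,Z_{V\setminus A'}}\Big)^2\le2 .
$$

**Proof.** (i) The labels on $G[U]$ and the sources determine the parities of all ghost edges. A ghost edge at $x$ can be closed only if its parities are $(0,0)$. In that case the closed label carries the fraction $\cosh^{-2}h_x\le q$ of the weight. Now apply (4.2).

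(ii) Configurations in this event with these sources lie in $\mathcal F_B$ for $B:=B_2\oplus x\oplus y$. By (4.3), the left side is at most
$$
[\text{all of }B'\cup\{x,y\}\text{ free}]_U^{B',\,x\oplus y},\qquad B':=B_1\oplus B .
$$
Decompose according to the set $S\supset B'\cup\{x,y\}$ of all free vertices. Given $S$, the edges leaving $S$ are closed, and the labels inside $S$ are constrained only by the sources. Therefore
$$
\begin{aligned}
[\text{free set}=S]_U^{B',\,x\oplus y}
&=[\text{free set}=S]_U^{\emptyset,\emptyset}\,\langle\sigma_{B'}\rangle_S^0\,\langle\sigma_x\sigma_y\rangle_S^0\\
&\le[\text{free set}=S]_U^{\emptyset,\emptyset}\,\langle\sigma_x\sigma_y\rangle_S^0
=[\text{free set}=S]_U^{x\oplus y,\emptyset}.
\end{aligned}
$$
Summing over $S$ and using (4.4) proves (ii).

(iii) Multiply the couplings of the edges of $G$ meeting $A$ by $t\in[0,1]$, and those meeting $A'$ by $t'\in[0,1]$. The factors $\cosh h_x$ of isolated vertices cancel in the ratio inside the square. Its logarithm thus equals
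$$
\int_0^1\!\!\int_0^1\sum_{e\text{ meets }A}\ \sum_{e'\text{ meets }A'}J_eJ_{e'}\operatorname{Cov}_{t,t'}(\sigma_e,\sigma_{e'})\,dt\,dt'.
$$
Formula (4.4) and part (i) hold for all nonnegative couplings. On $\mathcal F_e^c$ with sources $(e\oplus e',\emptyset)$, some free cluster contains exactly one endpoint of $e$. By parity it also contains an endpoint of $e'$, so it has at least $R-1$ vertices. By (i), each covariance is at most $2q^{R-1}$. The logarithm is therefore at most $2(\Delta n\beta_1)^2q^{R-1}$, and (iii) follows. □

▶ **Step 2 (exploration).** Fix $U\subset V$, a root $x_0\in U$ and a target $x_1\in U$. We explore the cluster of $x_0$ breadth first, starting from $A_0:=\emptyset$ and $F_0:=\{x_0\}$. To pass from layer $j$ to layer $j+1$, label all unlabelled edges incident with $F_j$, subject to two rules:

- the ghost edges are closed;
- the parities at the vertices of $F_j$ agree with the sources $(x_0\oplus x_1,\emptyset)$.

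Put $A_{j+1}:=A_j\cup F_j$. Let $F_{j+1}$ be the set of vertices outside $A_{j+1}$ joined to $F_j$ by an open edge. The exploration ends when $F_j=\emptyset$, which happens for some $j\le n$.

A *state* $s$ is a partial labelling obtained in this way, together with its layer index $j$. We write $A(s):=A_j$, $F(s):=F_j$ and $K(s):=A_j\cup F_j$, and define
$$
w(s):=(\text{product of the label weights in }s)\cdot Z_{U\setminus A(s)}^2\big/Z_U^2 .
$$
To complete $s$ to a configuration with sources $(x_0\oplus x_1,\emptyset)$, the labels on $U\setminus A(s)$ must have certain residual sources. These satisfy $B_1(s)\subset F(s)\cup\{x_1\}$ and $B_2(s)\subset F(s)$. The completions lying in an event $\mathcal E$ have normalized weight
$$
w(s)\,[\mathcal E]_{U\setminus A(s)}^{B_1(s),B_2(s)}. \tag{4.5}
$$
If $F(s)=\emptyset$, we call $s$ *terminal*. Then $A(s)$ is a free cluster, so it contains $x_1$ by parity, and the residual sources are empty. By (4.4), the weights of the terminal states sum to $\Phi_U(x_0,x_1)$.

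Fix an integer $f\ge1$ with
$$
q^f\le\kappa^2. \tag{4.6}
$$
A layer is *thin* if it has at most $f$ vertices, and a state $s$ is thin if $F(s)$ is. The initial state and all terminal states are thin. The point of (4.6) is that a layer which is not thin costs a factor $q^f$, while advancing by one layer gains at most $\kappa^{-1}$ in correlation with the target.

▶ **Step 3 (weight of thin states).**

**Lemma 4.3.** *There is $P_1=n^{O(1)}$ such that, for $U=V$, any root $x_0$, any target and any $y\in V$,*
$$
\sum_{s\text{ thin}:\ y\in K(s)}w(s)\le P_1\,\Phi(x_0,y).
$$

**Proof.** Fix the layer index $j$ and the source sets $(B_1,B_2)$ of the partial labelling $s$ itself. These sets lie in $K(s)$ and have at most $f+2$ points each. So there are at most $(n+1)^{2f+5}$ choices of $(j,B_1,B_2)$.

Extend $s$ by closing all unlabelled edges at $F(s)$ and adding any sourceless configuration on $V\setminus K(s)$. Deleting one vertex changes $Z_U$ by a factor of at most $e^{h_1+\Delta\beta_1}$. Hence these extensions have normalized weight
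$$
w(s)\,Z^2_{V\setminus K(s)}\big/Z^2_{V\setminus A(s)}\ge e^{-2f(h_1+\Delta\beta_1)}w(s).
$$
Each extension has sources $(B_1,B_2)$. In it, $K(s)$ is a free cluster containing $x_0$, $y$ and all sources. Exploring $j$ layers of an extension recovers $s$, so different states have disjoint sets of extensions. By Lemma 4.2(ii), their total normalized weight is at most $\Phi(x_0,y)$. The claim follows with $P_1:=e^{2f(h_1+\Delta\beta_1)}(n+1)^{2f+5}$. □

▶ **Step 4 (effect of deleting a region).** Deleting vertices weakens the ordering effect of the field and can increase covariances. The next lemma limits this increase.

**Lemma 4.4.** *There is $P_2=n^{O(1)}$ such that, for all $A\subset V$ and $x,v\notin A$,*
$$
\Phi_{V\setminus A}(x,v)\le P_2\,\Phi(A\cup\{x\},v).
$$

**Proof.** Put $K:=A\cup\{x\}$ and $U:=V\setminus A$. Take $R$ from Lemma 4.2(iii), and set $P_2:=4nP_1\kappa^{-R-1}$. If $d(v,K)\le R$, the claim follows from Lemma 2.1(iii), since covariances are at most $1$.

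Otherwise explore in $U$ with root $v$ and target $x$. Consider a configuration counted by $\Phi_U(v,x)$ in (4.4). Its cluster of $v$ contains $x$, so there is a first layer $F_k$, $k\ge1$, that comes within distance $R$ of $K$. Let $F_j$ be the last thin layer with $j<k$. Let $s$ be the state at layer $j$, and put $i:=k-j\ge1$. We record three facts.

(a) The set $K(s)$ has distance greater than $R$ from $A$. So $s$ is also a thin state of the exploration in $V$ with the same root and target. By Lemma 4.2(iii), its weights in the two explorations satisfy $w_U(s)\le2w_V(s)$.

(b) Some $y\in F_j$ satisfies $d(y,K)\le R+i$.

(c) The layers $F_{j+1},\dots,F_{k-1}$ contain at least $(i-1)f$ vertices, all with closed ghost edges. By (4.5) and Lemma 4.2(i), the configurations with given $(s,i)$ have normalized weight at most $w_U(s)\,q^{(i-1)f}$.

We sum over $s$ and $i$, and apply Lemmas 4.3 and 2.1(iii):
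$$
\Phi_U(v,x)\le\sum_{i\ge1}q^{(i-1)f}\sum_{d(y,K)\le R+i}2P_1\Phi(v,y)
\le2nP_1\kappa^{-R-1}\,\Phi(K,v)\sum_{i\ge1}\big(q^f/\kappa\big)^{i-1}.
$$
The last series is at most $2$, by (4.6). □

From now on $U=V$, the root is $u$ and the target is $v$. Let $W^*(s)$ be the total weight of the terminal states extending $s$. By (4.5),
$$
W^*(s)=w(s)\,[\text{all of }F(s)\text{ free}]_{V\setminus A(s)}^{B_1(s),B_2(s)} .
$$
We claim that every thin state satisfies
$$
W^*(s)\le fP_2\,w(s)\,\Phi(K(s),v). \tag{4.7}
$$
If $v\in A(s)$, this follows from $W^*(s)\le w(s)$ and $\Phi(v,v)\ge\kappa$. Otherwise, in each completion counted by $W^*(s)$, the vertex $v$ is connected outside $A(s)$ to some $x\in F(s)$. All residual sources are then free. Lemma 4.2(ii) gives
$$
W^*(s)\le w(s)\sum_{x\in F(s)}\Phi_{V\setminus A(s)}(x,v),
$$
and Lemma 4.4 yields (4.7).

▶ **Step 5 (the tree and its truncation).** Arrange the thin states in a tree. The children of a nonterminal thin state $s$ are its extensions $s'$ up to the next thin layer. The *length* of such a step is $m:=|A(s')\setminus A(s)|$. We will discard steps of length greater than some $M$, so we need to bound their contribution.

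A thin state has at most $2f+1$ residual sources, and Griffiths' inequality gives $\langle\sigma_B\rangle_U\ge(\tanh h_0)^{|B|}$. By (4.2) and (4.5), the completions of a child $s'$, with no further condition imposed, have normalized weight at least $c\,w(s')$, where $c:=(\tanh h_0)^{2f+1}$. Different children have disjoint sets of completions. For a step of length $m$, each completion has closed ghost edges at the $m$ newly explored vertices. Lemma 4.2(i), applied in $V\setminus A(s)$, therefore gives
$$
\sum_{s'\text{ child of }s\text{ of length }m}w(s')\le c^{-1}q^m\,w(s). \tag{4.8}
$$
Such a step advances by at most $1+m/f$ layers, since its intermediate layers are not thin. By Lemma 2.1(iii) and (4.6),
$$
\Phi(K(s'),v)\le\kappa^{-1-m/f}\Phi(K(s),v)\le\kappa^{-1}q^{-m/2}\,\Phi(K(s),v). \tag{4.9}
$$

Now delete every child reached by a step of length greater than $M$, together with its subtree. Let $W$ be the remaining terminal weight. Applying (4.7) to the deleted children, and then (4.8) and (4.9), we get
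$$
0\le\Phi(u,v)-W\le\frac{fP_2}{c\kappa}\sum_{m>M}q^{m/2}\sum_{s\text{ thin}}w(s)\,\Phi(K(s),v).
$$
By Lemmas 4.3 and 2.1(ii), the last sum is at most $P_1\sum_y\Phi(u,y)\Phi(y,v)\le nP_1\Phi(u,v)$. So an explicit choice $M=O(\log(n/\varepsilon))$ ensures $W\ge(1-\varepsilon)\Phi(u,v)$.

The truncated tree has depth at most $n$. It satisfies (T1) by Lemma 4.3 and (T2) by (4.7), with $P:=\max\{P_1,fP_2\}$. The children of a node are found by labelling the edges at one vertex after another, abandoning any branch that needs more than $M$ vertices. This search has at most $D:=5^{\Delta M}=(n/\varepsilon)^{O(1)}$ branches.

Finally, $w(s)$ is an explicit product times $Z_{V\setminus A(s)}^2/Z_V^2$. Jerrum and Sinclair [16] give an FPRAS for the ferromagnetic Ising partition function with arbitrary nonnegative couplings. It covers vertex-dependent nonnegative fields, by treating the ghost as an additional spin. So $w(s)$ has an FPRAS, and Proposition 3.4 is proved under (A$_+$). □

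## 5 Conclusion: comparison with direct sampling and limits of the scheme

Under (A$_+$), formula (4.4) and Lemma 4.2(i) give $\Phi(u,v)\le q^{d(u,v)}$. Under (A$_\chi$), exponential decay follows from (2.1). The empirical covariance of independent samples needs of order $\varepsilon^{-2}\Phi(u,v)^{-2}$ samples, which is exponential in $d(u,v)$. The cost in Theorem 3.2 is polynomial for all pairs $u,v$.

We finish by showing that two of the restrictions are inherent.

**Theorem 5.1.** *Let $\beta>0$ be rational. An FPRAS for $\Phi(u,v)$ on either of the following classes would yield an FPRAS for #BIS:*

*(a) all graphs, with $J\equiv\beta$ and $h\equiv\beta/2$;*

*(b) graphs of maximum degree $\Delta\ge3$, with $J\equiv\beta$ and $|h_x|\le(\Delta+2)\beta$, where $(\Delta-1)\tanh\beta>1$.*

**Proof.** For a bipartite graph $H$, let $Y_a(H)$ be the partition function with coupling $\beta$, field $a$ on the left side and field $-a$ on the right side. Flipping the right side turns this into an antiferromagnet in a uniform field. By [4, Theorem 2 and Corollary 4], approximating $Y_a$ is #BIS-hard in two cases: for every $a>0$ if degrees are unrestricted, and for all small $a>0$ on graphs of maximum degree $\Delta$ if $(\Delta-1)\tanh\beta>1$.

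(a) Add to $H$ a vertex $u$ adjacent to the whole right side, and a vertex $v$ adjacent only to $u$. Give all edges coupling $\beta$ and all vertices field $\beta/2$. Split the partition function as $Z=Z_++Z_-$ according to the value of $\sigma_u$. Then $Z_-$ is an explicit multiple of $Y_{\beta/2}(H)$, and
$$
\Phi(u,v)=2\big(\tanh(3\beta/2)+\tanh(\beta/2)\big)\,\frac{Z_+Z_-}{Z^2}.
$$
Both $Z$ and $Z_+$ belong to ferromagnets with positive fields, so they have an FPRAS by [16]. An FPRAS for $\Phi(u,v)$ thus gives one for $Y_{\beta/2}(H)$.

(b) Fix a small rational $a\in(0,\beta]$. Pin the vertices of $H$ to $+1$ one after another, absorbing the pinned spins into the fields. By Lemma 2.1(i) and the chain rule, it suffices to estimate the magnetization $\langle\sigma_u\rangle$ of each next vertex to inverse polynomial additive accuracy. This is trivial if $u$ has no unpinned neighbour.

Otherwise let $v$ be such a neighbour, and split $Z$ according to $(\sigma_u,\sigma_v)$. Then
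$$
\Phi(u,v)=4\,(Z_{++}Z_{--}-Z_{+-}Z_{-+})/Z^2>0 .
$$
Raising $h_u$ by $\beta$ leaves the numerator unchanged and multiplies $Z$ by $\cosh\beta+\langle\sigma_u\rangle\sinh\beta$. So relative approximations of the covariance before and after this change determine $\langle\sigma_u\rangle$ to the required accuracy. All fields used have absolute value at most $(\Delta+2)\beta$. □

For arbitrary bounded fields on graphs of maximum degree $\Delta$, Theorems 3.2 and 5.1(b) place the computational threshold at $(\Delta-1)\tanh\beta=1$. For a uniform nonzero field there is no threshold in the temperature. Without a degree bound, however, the covariance is #BIS-hard even though the partition function has an FPRAS.

The degree of our polynomial depends on the constants in Section 2.1, and we have not tried to optimize it. We do not treat the threshold itself, nor low temperatures on bounded-degree graphs whose fields are nonnegative but vanish at some vertices.
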